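\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\J{\mathbf{J}}
\def\P{\mathcal{P}}
\def\Rb{\mathbb{R}}
\def\Zb{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On the seams of a reduced cotangent bundle\\ at zero momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Perlmutter,
Rodr\'{\i}guez-Olmos and Sousa-Dias on the zero momentum reduced space
of a proper cotangent-lifted action: (i) every symplectic stratum is
stratified by an open dense cotangent bundle and coisotropic seams;
(ii) these pieces together stratify the whole reduced space, compatibly
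with its projection to the orbit space of the base. Exchanging position
and momentum in a slice gives a Darboux chart in which the seam is a
zero section, and maximizing a linear function on an orbit gives the
frontier conditions. The original description of the frontier by the
isotropy lattice alone fails for some actions, and we replace it by an
exact criterion.
\end{abstract}

\section{Introduction}

This paper is about the reduced space $\P_0=\J^{-1}(0)/G$ of a cotangent
bundle $T^*M$, where the Lie group $G$ acts properly on $M$ and $\J$ is
the momentum map of the lifted action. For a free action $\P_0$ is
$T^*(M/G)$, by Satzer \cite{Sat} and Abraham and Marsden \cite{AbMa}.
Emmrich and R\"omer \cite{EmRo} extended this to actions with one orbit
type. In general $\P_0$ is singular, and the theory of Sjamaar and
Lerman \cite{SaLe} and Bates and Lerman \cite{BaLe} divides it into
symplectic strata.

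Perlmutter, Rodr\'{\i}guez-Olmos and Sousa-Dias \cite{PRS} found what
remains of the cotangent bundle structure. They cut each symplectic
stratum according to the orbit type of the base point, obtaining one
cotangent bundle and a family of coisotropic submanifolds which they
called seams. Their proof builds on \cite{SaLe} and \cite{EmRo}. It
splits $\J^{-1}(0)$ along conormal bundles, derives the frontier
conditions from an openness lemma, computes the reduced form on each
seam, and obtains coisotropy from a dimension count.

Several parts of this picture have since been revisited.
Rodr\'{\i}guez-Olmos \cite{Ro} gave a short computation of the isotropy
lattice of $\J^{-1}(0)$. Schmah \cite{Sch} and Rodr\'{\i}guez-Olmos and
Teixid\'o-Rom\'an \cite{RoTe} constructed symplectic slice theorems
adapted to cotangent bundles. The closest work to ours, and the simplest
treatment we know, is that of Diez and Rudolph
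\cite[Theorem 2.29]{DiRu}. They put only the momentum map, and not the
symplectic form, into normal form, and they take the frontier condition
for the orbit types of $M$ as a hypothesis. Their argument also covers
Fr\'echet manifolds, which ours does not. Ross \cite[Section 9.6]{Ross}
has recently returned to the construction by conormal bundles.

\paragraph{The main results.}
Let $M$ be connected. Write $M^{(L)}$ and $\P_0^{(L)}$ for the parts of
$M/G$ and $\P_0$ of orbit type $(L)$. The seam $S_{H\to L}$ is the part
of $\P_0^{(L)}$ lying over $M^{(H)}$, and $C_L=S_{L\to L}$. For every
proper action we prove the following statements, which make up the main
theorem of \cite{PRS} (Theorems 5, 7, 8, 10 and 11 there).
\begin{itemize}
\item[(A)] The actions on $\J^{-1}(0)$ and on $M$ have the same isotropy
lattice, and $\P_0^{(L)}$ projects onto $\overline{M^{(L)}}$
(Theorem~\ref{lattice}).
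\item[(B)] The piece $C_L$ is open and dense in $\P_0^{(L)}$ and
symplectomorphic to $T^*M^{(L)}$. Each seam $S_{H\to L}$ is coisotropic,
and the reduced form on it is pulled back from $T^*M^{(H)}$
(Theorem~\ref{symplectic}).
\item[(C)] The seams define stratifications of each $\P_0^{(L)}$ and of
$\P_0$, for which the projections onto $\overline{M^{(L)}}$ and $M/G$
are stratified submersions (Theorems~\ref{frontier} and \ref{strat}).
\end{itemize}

One part of the original statement cannot be proved as printed. In
\cite{PRS} the nonempty seams and their frontier relations are read off
from the order of conjugacy classes in $G$, and Section~\ref{examples}
shows that this is false for some actions. The stratifications
themselves need no change. We determine their frontier relations for all
proper actions. The printed relations follow whenever the isotropy
lattices of the slices agree with that of $M$
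(Corollary~\ref{printed}), an agreement which is implicit in
\cite[Lemma 1]{PRS}.

The proof has two steps. In a slice representation the equation $\J=0$
is unchanged by $(q,p)\mapsto(p,-q)$. Applied in the directions normal
to the orbit type, this exchange carries a neighborhood of a seam to a
cotangent bundle and the seam to its zero section
(Theorem~\ref{chart}). This one chart gives the smooth structure, the
reduced form, its restriction to the seam, and coisotropy. The frontier
conditions then come from an elementary lemma on representations
(Lemma~\ref{linear}). We assume only four textbook facts about proper
actions. No reduction theorem, symplectic slice theorem or result of
\cite{PRS} is used.

The ingredients have earlier sources. The local model of
Proposition~\ref{model} is the zero level of the one in \cite{Sch} and
\cite{DiRu}, and Theorem~\ref{lattice} is proved as in \cite{Ro}. The
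identification $T^*V\cong T^*V^*$ is classical, and Schmah uses it in
\cite{Sch}. Lemma~\ref{linear}(b) is the standard proof that every orbit
meets every normal space (see \cite{Da}), run in a centralizer.
Labelling points by their slice representations goes back to J\"anich
\cite{Ja} and Davis \cite{Dav}. What we add is the use of these devices
to put the seams in normal form and to determine their closures.

\section{Background and preliminaries}

In this section we list the facts to be used and define the pieces of
$\P_0$. Manifolds are Hausdorff and second countable. Their components
may have different dimensions unless we say otherwise.

\subsection{Proper actions and stratifications}

Let $G$ act smoothly and properly on $M$. We write $G_m$ for the
stabilizer of $m$, and $(K)\leq(H)$ if $K$ is conjugate to a subgroup of
$H$. The isotropy lattice $I_M$ is the ordered set of conjugacy classes
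of stabilizers. We put $M_{(H)}=\{m:G_m\in(H)\}$ and
$M^{(H)}=M_{(H)}/G$. The following facts can be found in
\cite[Chapter 2]{DuKo} and \cite[Chapter 4]{Pf}.

\begin{enumerate}
\item[(P1)] (Tube Theorem) The group $H=G_m$ is compact. Let
$V=T_mM/\g\cdot m$ be the slice representation, with an invariant inner
product. An invariant open neighborhood $U$ of $m$ is equivariantly
diffeomorphic to $G\times_HV$, with $m=[e,0]$. For an invariant
Riemannian metric, the map $[g,v]\mapsto g\cdot\exp_mv$, with
$v\perp\g\cdot m$, is an equivariant open embedding near $v=0$. The
stabilizer of $[e,v]$ is $H_v$. In particular, the points whose
stabilizer is conjugate to a subgroup of a given group form an open set.
\item[(P2)] A compact Lie group is not isomorphic to a proper closed
subgroup of itself. Hence $U\cap M_{(H)}=G/H\times V^H$. Thus $M_{(H)}$
is a submanifold, $M^{(H)}$ is a manifold with chart $V^H$, and
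$M_{(H)}\to M^{(H)}$ is a submersion.
\item[(P3)] A finite-dimensional representation of a compact Lie group
has finitely many orbit types.
\item[(P4)] If $M$ is connected, one orbit type $M_{(H_0)}$, the
principal one, is open and dense.
\end{enumerate}

A \emph{decomposition} of a space is a locally finite partition into
locally closed pieces, each a manifold of a single dimension, which
satisfies the \emph{frontier condition}: a piece that meets the closure
of another is contained in that closure. If pieces of mixed dimension
are allowed, one speaks of a $\Sigma$-decomposition. As in \cite{Pf} and
\cite[Section 5]{PRS}, a \emph{stratification} assigns a set germ to
each point, in such a way that locally these are the germs of the pieces
of a decomposition. A partition therefore defines a stratification as
soon as its pieces can be cut into relatively open subsets that form a
decomposition. A continuous map that sends pieces of a decomposition
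submersively into pieces of another is a stratified submersion.

\subsection{The reduced space and its seams}

Let $\tau:T^*M\to M$ be the projection, $\Theta$ the canonical one-form
and $\omega=-d\Theta$. The set $Z=\J^{-1}(0)$ consists of the covectors
that annihilate the tangent spaces to the orbits. We put $\P_0=Z/G$ and
$\P_0^{(L)}=Z_{(L)}/G$, and let $\tau^0:\P_0\to M/G$ be the map induced
by $\tau$. The pre-seams and seams of \cite{PRS} are
$$
s_{H\to L}=\{z\in Z: G_{\tau(z)}\in(H),\ G_z\in(L)\},\qquad
S_{H\to L}=s_{H\to L}/G .
$$
We abbreviate $c_L=s_{L\to L}$ and $C_L=S_{L\to L}$.

If $z\in Z$ lies over $M_{(H)}$, its restriction to $TM_{(H)}$ vanishes
along the orbit, and so descends to a covector
$\psi_H(z)\in T^*M^{(H)}$. The map $\psi_H$ is $G$-invariant, and we use
the same name for the map it induces on a seam. The canonical symplectic
form of $T^*M^{(H)}$ is denoted by $\omega_H$.

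The closure relations depend on slightly more than the classes $(H)$ and
$(L)$.

\begin{definition}\label{type}
The \emph{type} of $z\in Z$ is the class $[H,L,V]$ of the triple
$H=G_{\tau(z)}$, $L=G_z$, $V=T_{\tau(z)}M/\g\cdot\tau(z)$. Here
$(H,L,V)$ and $(gHg^{-1},gLg^{-1},V')$ are identified if there is a
linear isomorphism $f:V\to V'$ with $f(hv)=ghg^{-1}f(v)$ for all
$h\in H$. The orbits of the points of type $a$ form the \emph{elementary
seam} $S_a\subset\P_0$. For $a=[H,L,V]$ we write $b\preceq a$ if
$$
b=[H_q,\,H_p,\,V/\h\cdot q]\quad\text{for some }q,p\in V\text{ with }
H_p\subset H_q\cap L .
$$
\end{definition}

This condition does not depend on the triple chosen to represent $a$.

\section{Decomposition of $\J^{-1}(0)$ over a tube}

We now describe $Z$ over a tube $U=G\times_HV$ centered at $m$, and read
off its orbit types and the pieces $C_H$. Connectedness of $M$ is not
needed in this section.

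\subsection{The local model}

For an orthogonal representation $V$ of $H$, identify $T^*V$ with
$V\times V$ and put
$$
Y_V=\{(q,p)\in V\times V:\ \langle\xi\cdot q,p\rangle=0\text{ for all }
\xi\in\h\}.
$$
This is the set $Z$ of the $H$-manifold $V$. Since $\h$ acts by
skew-symmetric maps, $Y_V$ contains all pairs $(tp,p)$ and is preserved
by swapping $q$ and $p$. It is also preserved by rescaling either of
them.

\begin{proposition}\label{model}
There is an equivariant embedding of $G\times_H(V\times V)$ in $T^*U$,
under which $[g,q,p]$ lies over $[g,q]$, with the following properties.
\begin{itemize}
\item[a)] $Z\cap T^*U=G\times_HY_V$.
\item[b)] The point $[e,q,p]\in Z$, written $(q,p)$ from now on, has
type $[H_q,\,H_q\cap H_p,\,V/\h\cdot q]$.
\item[c)] If $X\subset Y_V$ is an $H$-invariant submanifold of
$V\times V$, then $G\times_HX$ is a submanifold of $T^*M$, and $\Theta$
pulls back to $\langle p,dq\rangle$ on $G\times X$.
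\end{itemize}
\end{proposition}

\begin{proof}
Choose an $\mathrm{Ad}_H$-invariant splitting $\g=\mathfrak m\oplus\h$.
At the point $q=[e,q]$ we have
$$
T_qU=\mathfrak m\cdot q\oplus V,\qquad
\g\cdot q=\mathfrak m\cdot q\oplus\h\cdot q .
$$
Let $\iota(q,p)$ be the covector that is zero on $\mathfrak m\cdot q$
and equals $\langle p,\cdot\rangle$ on $V$. The map $\iota$ is
$H$-equivariant, so $[g,q,p]\mapsto g\cdot\iota(q,p)$ is an injective
map of vector bundles over $U$. Statements a) and b) follow from the two
splittings. For c), by invariance it suffices to evaluate $\Theta$ at
$g=e$. On a vector $(\xi,\dot q,\dot p)$ its value is
$\iota(q,p)(\xi\cdot q+\dot q)=\langle p,\dot q\rangle$, because
$\iota(q,p)\in Z$.
\end{proof}

Split $V=E\oplus W$, where $E=V^H$ and $W=E^\perp$. Then
$Y_V=T^*E\times Y_W$, and we write its points as $(x,u,w)$, with
$x\in T^*E$ and $(u,w)\in Y_W$. By (P2),
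\begin{equation}\label{psi}
(x,u,w)\text{ lies over }M_{(H)}\iff u=0,\qquad\text{and}\qquad
\psi_H(x,0,w)=x .
\end{equation}

\subsection{Orbit types and cotangent pieces}

\begin{theorem}\label{lattice}
The set $Z_{(L)}$ meets $T_m^*M$ if and only if
$m\in\overline{M_{(L)}}$. Consequently the isotropy lattice of $Z$ is
$I_M$, and $\tau^0(\P_0^{(L)})=\overline{M^{(L)}}$. The seam
$S_{H\to L}$ is nonempty if and only if $M_{(H)}$ meets
$\overline{M_{(L)}}$.
\end{theorem}

\begin{proof}
The points of $Z$ over $m$ are the pairs $(0,p)$ with $p\in V$. The
stabilizer of $(0,p)$ is $H_p$, which is also the stabilizer of
$[e,tp]\in M$ for all $t\neq0$. If it belongs to $(L)$, letting $t\to0$
gives $m\in\overline{M_{(L)}}$. Conversely, if $U$ meets $M_{(L)}$, then
$H_p\in(L)$ for some $p$.
\end{proof}

The next statement is in essence the theorem of Emmrich and R\"omer.

\begin{proposition}\label{cot}
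The set $c_H$ is a submanifold of $T^*M$. The map
$\psi_H:c_H\to T^*M^{(H)}$ is a surjective submersion whose fibers are
the orbits, and $\psi_H^*\omega_H=\omega|_{c_H}$. The preimage of the
zero section consists of the zero covectors.
\end{proposition}

\begin{proof}
Over a tube centered in $M_{(H)}$, the set $c_H$ is given by $u=w=0$. It
is therefore $G/H\times T^*E$, and $\psi_H$ is the second projection.
Apply Proposition~\ref{model}\,c).
\end{proof}

\section{Symplectic geometry and topology of $\P_0$}

This section contains the two steps of the proof. We first construct a
chart around each point of a seam, and then find the closures of the
seams. From here on $M$ is connected.

\subsection{A Darboux chart adapted to a seam}

Let $z_0\in Z$ have type $[H,L,V]$, with $H=G_{\tau(z_0)}$ and
$L=G_{z_0}$. In the tube centered at $\tau(z_0)$ we have
$z_0=(x_0,0,w_0)$ and $H_{w_0}=L$. Consider the manifold
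$$
B=\{w\in W: H_w\text{ is conjugate to $L$ in $H$}\}/H .
$$

\begin{theorem}\label{chart}
The set $Z_{(L)}$ is a submanifold of $T^*M$, and $\P_0^{(L)}$ has a
unique symplectic form $\omega_0^{(L)}$ that pulls back to
$\omega|_{Z_{(L)}}$. An open neighborhood of $[z_0]$ in $\P_0^{(L)}$ is
symplectomorphic to
$$
T^*E\times T^*B .
$$
In this chart $S_{H\to L}$ is the product of $T^*E$ with the zero
section $B$, the map $\psi_H$ is the projection to $T^*E$, and all
points of $T^*E\times B$ have type $[H,L,V]$.
\end{theorem}

\begin{proof}
Let $c\subset Y_W$ be the set $c_L$ of the $H$-manifold $W$. By
Proposition~\ref{cot}, applied to $W$, it is a submanifold, and its
quotient by $H$ is symplectically identified with $T^*B$. The exchange
$$
\sigma(u,w)=(w,-u)
$$
is an $H$-equivariant symplectic map of $W\times W$ that preserves
$Y_W$.

Let $O$ be the set of $w\in W$ whose stabilizer is conjugate in $H$ to a
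subgroup of $L$. It is invariant, open by (P1), and contains $w_0$. For
$(u,w)\in Y_W$ with $w\in O$ there is $h\in H$ such that
$$
H_u\cap H_w\subset H_w\subset hLh^{-1}.
$$
By (P2), the first group belongs to $(L)$ exactly when both inclusions
are equalities, that is, when $\sigma(u,w)\in c$. Also
$\sigma(u,w)\in c$ implies $w\in O$. Hence the open part of $Z_{(L)}$
that lies over $U$ and has $w\in O$ is
$$
N=G\times_H\bigl(T^*E\times\sigma^{-1}(c)\bigr).
$$
By Proposition~\ref{model}\,c), $N$ is a submanifold. Since $z_0$ is
arbitrary, so is $Z_{(L)}$, and $\P_0^{(L)}$ is a manifold by (P2).

The map $N\to T^*E\times T^*B$ given by
$[g,x,u,w]\mapsto(x,[\sigma(u,w)])$ is a surjective submersion whose
fibers are the $G$-orbits. It pulls the canonical form back to
$\omega|_N$, by Proposition~\ref{model}\,c) and because $\sigma$ is
symplectic. It therefore identifies $N/G$ with $T^*E\times T^*B$. The
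symplectic forms so obtained agree on overlaps, since they have the same
pullback under the submersion $Z_{(L)}\to\P_0^{(L)}$.

By \eqref{psi} the seam is the set $u=0$, which $\sigma$ takes to the
zero section, and $\psi_H$ is the coordinate $x$. Finally, $(x,0,w)$ has
type $[H,H_w,V]$, and $H_w$ is conjugate to $L$ in $H$.
\end{proof}

\begin{theorem}\label{symplectic}
For every $(L)\in I_M$ the following hold.
\begin{enumerate}
\item $C_L$ is open and dense in $\P_0^{(L)}$, and
$\psi_L:C_L\to T^*M^{(L)}$ is a symplectomorphism. Thus
$\omega_0^{(L)}$ is the only continuous extension of $\psi_L^*\omega_L$
to $\P_0^{(L)}$.
\item Each seam $S_{H\to L}$ is a coisotropic submanifold of
$\P_0^{(L)}$. The map $\psi_H:S_{H\to L}\to T^*M^{(H)}$ is a locally
trivial fibration over the components that it meets, and
$\omega_0^{(L)}|_{S_{H\to L}}=\psi_H^*\omega_H$.
\end{enumerate}
\end{theorem}

\begin{proof}
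If $H=L$ in Theorem~\ref{chart}, then $B$ is a point and the whole chart
lies in $C_L$. So $C_L$ is open. It is dense because a point
$(0,p)\in Z_{(L)}$ is the limit of the points $(tp,p)\in c_L$ as
$t\to0$. The rest of 1 is Proposition~\ref{cot}.

The zero section of $T^*B$ is Lagrangian. Hence $T^*E\times B$ is
coisotropic, and the form on it is pulled back from $T^*E$. Over $U/G$
the whole seam is a disjoint union of such open pieces $T^*E\times B$,
one for each $H$-conjugacy class of stabilizers of $W$ contained in
$(L)$. This proves 2.
\end{proof}

\begin{rem}{\rm
The chart also shows that the null leaves of a seam are the components
of the fibers of $\psi_H$. The seam is Lagrangian exactly where $E=0$.
For $(H)\neq(L)$ it is nowhere symplectic, since $B$ then contains a
radial direction.}\hfill$\blacktriangle$
\end{rem}

\subsection{The frontier conditions}

\begin{lemma}\label{linear}
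Let the compact Lie group $H$ act orthogonally on $V$, and let
$q,p\in V$.
\begin{itemize}
\item[(a)] If $(q,p)\in Y_V$, then $H_{q+tp}=H_q\cap H_p$ for all small
$t\neq0$.
\item[(b)] If a closed subgroup $K\subset H$ fixes $q$ and $p$, then
$(hq,p)\in Y_V$ for some $h\in H$ that centralizes $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is (P1) for the Euclidean $H$-manifold $V$ at $q$, since
$p\perp\h\cdot q$ and $\exp_q(tp)=q+tp$.

For (b), let $h$ maximize $\langle hq,p\rangle$ on the centralizer of
$K$ in $H$, which is compact. The linear form
$\lambda(\xi)=\langle\xi\cdot hq,p\rangle$ then vanishes on the Lie
algebra $\h^K$ of the centralizer. It is $\mathrm{Ad}_K$-invariant,
because $K$ fixes $hq$ and $p$. Hence
$\lambda(\xi)=\lambda\bigl(\int_K\mathrm{Ad}_k\xi\,dk\bigr)=0$ for all
$\xi\in\h$.
\end{proof}

\begin{theorem}\label{frontier}
Each elementary seam is open in the seam that contains it. The
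elementary seams form a decomposition of $\P_0$, and for any two of them
$$
S_a\cap\overline{S_b}\neq\emptyset\iff S_a\subset\overline{S_b}\iff
b\preceq a .
$$
\end{theorem}

\begin{proof}
Let $z$ have type $a=[H,L,V]$. In the tube centered at $\tau(z)$ write
$z=(0,p_0)$, with $H_{p_0}=L$. We show that $[z]\in\overline{S_b}$ if
and only if $b\preceq a$. As the latter condition involves only $a$ and
$b$, this gives both equivalences.

Suppose $[z]\in\overline{S_b}$. By (P1), applied at $p_0\in V$, there is
a point $(q,p)\in Y_V$ of type $b$ with $H_p\subset L$. By
Lemma~\ref{linear}(a), some $p'=q+tp$ has stabilizer $H_q\cap H_p$,
which lies in $H_q\cap L$. Thus $b=[H_q,H_{p'},V/\h\cdot q]\preceq a$.

Conversely, let $b=[H_q,K,V/\h\cdot q]$ with $K=H_p\subset H_q\cap L$.
Then $K$ fixes $q$, $p$ and $p_0$. Moving $p$ by the centralizer of $K$
does not change its stabilizer, so by Lemma~\ref{linear}(b) we may
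assume $(p_0,p)\in Y_V$. By Lemma~\ref{linear}(a), $p_t=p_0+tp$ has
stabilizer $L\cap K=K$ for small $t\neq0$. By Lemma~\ref{linear}(b)
again, there is $h_t$ centralizing $K$ with
$$
z_t=(t\,h_tq,\ p_t)\in Y_V .
$$
The type of $z_t$ is $[h_tH_qh_t^{-1},K,V/\h\cdot h_tq]=b$, and
$z_t\to z$ as $t\to0$.

It remains to check the other properties of a decomposition. By
Theorem~\ref{chart}, $S_a$ is open in $S_{H\to L}$. Its preimage is thus
an invariant submanifold of $T^*M$, so $S_a$ is locally closed in
$\P_0$. Its dimension at $[z]$ is
$2\dim E+\dim(W/\h\cdot w_0)^L$. This depends only on $a$, since
$\h\cdot w_0\cong\h/\mathfrak l$ as a representation of $L$. Finally,
only finitely many types occur over $U$. Indeed, by (P3) there are
finitely many groups $H_q$ up to conjugacy in $H$. Each determines the
representation $(\h\cdot q)^\perp\cong V/\h\cdot q$, because
$\h\cdot q\cong\h/\h_q$, and that representation has finitely many orbit
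types $(H_q)_p$.
\end{proof}

\section{From the decomposition to stratifications}

We can now collect the global statements, and compare the frontier
conditions with those of \cite{PRS}.

\begin{theorem}\label{strat}
\begin{enumerate}
\item The seams define a stratification of $\P_0$, the coisotropic
stratification. Those contained in $\P_0^{(L)}$ define a stratification
of $\P_0^{(L)}$, the secondary stratification.
\item The map $\tau^0:\P_0\to M/G$ and its restrictions
$\P_0^{(L)}\to\overline{M^{(L)}}$ are surjective stratified submersions,
the targets being stratified by orbit types.
\item If $(H_0)$ is the principal orbit type, $C_{H_0}$ is open and
dense in $\P_0$.
\item The coisotropic stratification is strictly finer than the
symplectic one if $I_M$ has more than one element, and equal to it
otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 1 follows from Theorem~\ref{frontier}, since $\P_0^{(L)}$ is a
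union of elementary seams.

For 2, partition $M/G$ by the class $[H,V]$ of the stabilizer and slice
representation. The piece with label $[H,V]$ is open in $M^{(H)}$ and
has dimension $\dim V^H$. Each of its points lies in the closure of
exactly the pieces with labels $[H_q,V/\h\cdot q]$, $q\in V$, as one
sees by scaling $q$. These labels are finite in number and are the only
ones in the tube. So this partition is a decomposition inducing the
orbit type stratification, and $\overline{M^{(L)}}$ is a union of its
pieces. The map $\tau^0$ sends $S_{[H,L,V]}$ onto the piece $[H,V]$. It
is a submersion there, being $\psi_H$ followed by the bundle projection.
Surjectivity is Theorem~\ref{lattice}.

For 3, openness of $M_{(H_0)}$ forces $W=0$ at its points. Hence
$C_{H_0}=(\tau^0)^{-1}(M^{(H_0)})$, which is open. Given any
$(0,p_0)\in Z$, by (P4) there are vectors $p$ arbitrarily close to $p_0$
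with $H_p\in(H_0)$, and then $(tp,p)\in c_{H_0}$ for $t\neq0$. This
gives density.

For 4, if $(H)\neq(H_0)$ lies in $I_M$, then $S_{H\to H_0}$ is nonempty
by Theorem~\ref{lattice}, and lies in the boundary of $C_{H_0}$ within
$\P_0^{(H_0)}$. If there is no such $(H)$, then $\P_0=C_{H_0}$.
\end{proof}

For a slice representation $V$ of $H$, let $I_V$ be its isotropy
lattice, formed with conjugacy in $H$. There is an order-preserving map
\begin{equation}\label{fusion}
I_V\longrightarrow\{(K)\in I_M:(K)\leq(H)\}.
\end{equation}

\begin{corollary}\label{printed}
A point of type $[H,L,V]$ lies in $\overline{S_{K\to L'}}$ if and only
if there are $q,p\in V$ with
$$
H_q\in(K),\qquad H_p\in(L'),\qquad H_p\subset H_q\cap L .
$$
Suppose that \eqref{fusion} is an isomorphism of ordered sets at every
point of $M$. Then, for $(H),(L)\in I_M$, the set $Z_{(L)}$ meets the
fiber over a given point of $M_{(H)}$ if and only if $(L)\leq(H)$. The
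seams indexed by these pairs form a $\Sigma$-decomposition of $\P_0$,
with
\begin{equation}\label{order}
S_{H\to L}\subset\overline{S_{K\to L'}}\iff
(K)\leq(H)\ \text{ and }\ (L')\leq(L).
\end{equation}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{frontier} and local
finiteness. It shows that the inequalities in \eqref{order} hold
whenever $S_{H\to L}$ meets $\overline{S_{K\to L'}}$.

Now assume the hypothesis. The stabilizers over a point of $M_{(H)}$ are
the groups $H_p$, so the assertion about fibers is the surjectivity of
\eqref{fusion}. Let the inequalities in \eqref{order} hold, and take a
point of type $[H,L,V]$. Choose $q,p\in V$ with $H_q\in(K)$ and
$H_p\in(L')$. Since $(L')\leq(L)$ and $(L')\leq(K)$, the hypothesis
allows us to move $p$ by $H$ so that $H_p\subset L$, and then $q$ so
that $H_p\subset H_q$. The first assertion applies.
\end{proof}

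The frontier conditions listed in \cite[Theorems 7 and 10]{PRS} are
special cases of \eqref{order}.

\section{Two examples}\label{examples}

The following examples show that the second part of
Corollary~\ref{printed} needs a hypothesis. In the first, \eqref{fusion}
is not surjective, a known phenomenon (see for instance \cite{St}). In
the second it is surjective but not injective.

\begin{example}{\rm
Let $\Zb_4$ act on $\Rb^2/\Zb^2$ by quarter turns. The origin is fixed,
and exactly two points have stabilizer $\Zb_2$. The origin is not in the
closure of these two points, and no covector at the origin has
stabilizer $\Zb_2$. Thus $S_{\Zb_4\to\Zb_2}$ is empty although
$(\Zb_2)<(\Zb_4)$, contrary to \cite[Proposition 1 and Theorem 5]{PRS}.}
\end{example}

\begin{example}{\rm
Let the symmetric group $\mathfrak S_5$ permute the coordinates of
$M=\Rb^5$, so that $Z=T^*M$. If $G_y\subset G_x$, then $G_{x+ty}=G_y$
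for small $t\neq0$. Hence $(K)\leq(H)$ in $I_M$ implies
$M_{(H)}\subset\overline{M_{(K)}}$, and the orbit types of $M$ satisfy
the frontier condition. Put
$$
L=\mathfrak S_{\{1,2\}}\ \subset\ K=\mathfrak S_{\{1,2,3\}}\ \subset\
H=K\times\mathfrak S_{\{4,5\}},
$$
$$
q=(0,0,0,1,1),\qquad p=(1,1,2,3,4),\qquad p'=(1,2,3,4,4).
$$
Both $(q,p)$ and $(q,p')$ belong to $s_{H\to L}$. The first is the limit
of the points $(q+te_5,p)\in s_{K\to L}$. A point of $s_{K\to L}$ close
to the second would have stabilizer $\mathfrak S_{\{4,5\}}$, and the
stabilizer of its base point would be a conjugate of $K$ contained in
$H$. The only such conjugate is $K$, which does not contain
$\mathfrak S_{\{4,5\}}$.

So $S_{H\to L}$ meets $\overline{S_{K\to L}}$ without being contained in
it, and the partition by whole seams violates the frontier condition. In
particular $\P_0^{(L)}\to\overline{M^{(L)}}$ is not open, contrary to
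\cite[Lemma 2]{PRS}. The two points have different types in the sense of
Definition~\ref{type}, so Theorem~\ref{frontier} places them in
different pieces.}
\end{example}

\section{Final Remarks}

The authors of \cite{PRS} ask whether their stratifications satisfy the
Whitney conditions. In general they do not. Let $S^1$ act on
$\mathbb C^2$ with weights $1$ and $2$, so that $Z$ is given by
$\operatorname{Im}(\bar q_1p_1)+2\operatorname{Im}(\bar q_2p_2)=0$.
Where $p_1\neq0$ we may normalize $p_1=r>0$ and solve for
$\operatorname{Im}q_1$. This gives coordinates $(r,s,q_2,p_2)$ on an
open subset of $\P_0^{(1)}$, with $s=\operatorname{Re}q_1$, in which
$$
S_{S^1\to1}=\{s=0,\ q_2=0\},\qquad
S_{\Zb_2\to1}=\{s=0,\ q_2\neq0,\ \operatorname{Im}(\bar q_2p_2)=0\}.
$$
At $(1,0,t,0)$, for every $t>0$, the tangent space of the second seam is
$\{ds=d\operatorname{Im}p_2=0\}$. It does not contain
$\partial/\partial\operatorname{Im}p_2$, which is tangent to the first
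seam at the limit point $(1,0,0,0)$. Whitney's condition (a) therefore
fails, and the frontier conditions cannot be obtained from the theory of
Whitney stratifications.

Our argument is special to zero momentum. It relies on the invariance of
$Y_V$ under exchanging and rescaling $q$ and $p$, and we make no claim
about other momentum values.

\begin{thebibliography}{99}

\bibitem{AbMa} R. Abraham and J.E. Marsden [1978], {\it Foundations of
Mechanics}, second edition, Benjamin/Cummings.

\bibitem{BaLe} L. Bates and E. Lerman [1997], Proper group actions and
symplectic stratified spaces, {\it Pacific J. Math.} {\bf 181},
201--229.

\bibitem{Da} J. Dadok [1985], Polar coordinates induced by actions of
compact Lie groups, {\it Trans. Amer. Math. Soc.} {\bf 288}, 125--137.

\bibitem{Dav} M. Davis [1978], Smooth $G$-manifolds as collections of
fiber bundles, {\it Pacific J. Math.} {\bf 77}, 315--363.

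\bibitem{DiRu} T. Diez and G. Rudolph [2020], Singular symplectic
cotangent bundle reduction of gauge field theory, {\it J. Math. Phys.}
{\bf 61}; arXiv:1812.04707.

\bibitem{DuKo} J.J. Duistermaat and J.A.C. Kolk [2000], {\it Lie
Groups}, Universitext, Springer-Verlag.

\bibitem{EmRo} C. Emmrich and H. R\"omer [1990], Orbifolds as
configuration spaces of systems with gauge symmetries, {\it Comm. Math.
Phys.} {\bf 129}, 69--94.

\bibitem{Ja} K. J\"anich [1968], {\it Differenzierbare
$G$-Mannigfaltigkeiten}, Lecture Notes in Mathematics {\bf 59},
Springer-Verlag.

\bibitem{PRS} M. Perlmutter, M. Rodr\'{\i}guez-Olmos and M.E. Sousa-Dias
[2007], On the geometry of reduced cotangent bundles at zero momentum,
{\it J. Geom. Phys.} {\bf 57}, 571--596. Statement numbers refer to
arXiv:math/0310437.

\bibitem{Pf} M.J. Pflaum [2001], {\it Analytic and Geometric Study of
Stratified Spaces}, Lecture Notes in Mathematics {\bf 1768},
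Springer-Verlag.

\bibitem{Ro} M. Rodr\'{\i}guez-Olmos [2005], The isotropy lattice of a
lifted action, arXiv:math/0506014.

\bibitem{RoTe} M. Rodr\'{\i}guez-Olmos and M. Teixid\'o-Rom\'an [2014],
The Hamiltonian tube of a cotangent-lifted action, arXiv:1410.3697.

\bibitem{Ross} E. Ross [2026], Stratified pseudobundles and
quantization, arXiv:2601.03544.

\bibitem{Sat} W.J. Satzer [1977], Canonical reduction of mechanical
systems invariant under abelian group actions with an application to
celestial mechanics, {\it Indiana Univ. Math. J.} {\bf 26}, 951--976.

\bibitem{Sch} T. Schmah [2007], A cotangent bundle slice theorem, {\it
Differential Geom. Appl.} {\bf 25}, 101--124; arXiv:math/0409148.

\bibitem{SaLe} R. Sjamaar and E. Lerman [1991], Stratified symplectic
spaces and reduction, {\it Ann. of Math.} {\bf 134}, 375--422.

\bibitem{St} E. Stein [1977], On the orbit types in a circle action,
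{\it Proc. Amer. Math. Soc.} {\bf 66}, 143--147.

\end{thebibliography}

\end{document}
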